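\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{\textsf{Theorem}}[section]
\newtheorem{prop}{\textsf{Proposition}}[section]
\newtheorem{rem}{\textsf{Remark}}
\newcommand{\pro}{{\sc Proof}.~}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{{\cal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\dot W^1_2}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{\normalsize\bf ON THE TOPOLOGICAL CRITERION OF SOLVABILITY\\
FOR THE MAZ'YA--SOBOLEV DIRICHLET PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\ge3$, $2\le m\le n-1$ and $k=n-m$. We write points of $\R^n$ as $x=(y;z)$ with
$y\in\R^m$, $z\in\R^k$, and put $\PP=\{y=0\}$. For a domain $\Omega$, the space $\W(\Omega)$
is the completion of ${\cal C}^\infty_0(\Omega)$ in the norm $\|\nabla v\|_2$.

Given $0<\sigma<1$, set $q=\frac{2n}{n-2\sigma}$ and $s=q(1-\sigma)\in\,]0,2[$.
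{\bf The Maz'ya--Sobolev inequality} (see \cite[Sec.~2.1.6]{M}, \cite{BT}) reads
\begin{equation}\label{MS}
S\cdot\||y|^{\sigma-1}v\|_q^2\le\|\nabla v\|_2^2,\qquad v\in\W(\R^n),
\end{equation}
where $S>0$ is the sharp constant. We study the corresponding Dirichlet problem
\begin{equation}\label{D}
-\Delta u=\frac{u^{q-1}}{|y|^s},\quad u>0\quad\mbox{in}\ \ \Omega;\qquad u\in\W(\Omega),
\end{equation}
and ask in which smooth bounded domains it has a solution.\medskip

If $\overline\Omega\cap\PP=\emptyset$, the embedding is compact and a solution exists. If $\PP$
only touches $\partial\Omega$, the sharp constant in $\Omega$ is still attained under concavity
assumptions on the boundary. This was proved by Ghoussoub and Robert \cite{GhR} and, under much
weaker assumptions, by Nazarov \cite{N}.

Tangency, however, is exceptional. We call a smooth bounded domain {\bf admissible} if its
boundary is transversal to $\PP$. By the Sard theorem, almost every translate of any smooth
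bounded domain is admissible. If such a domain meets $\PP$, the sharp constant is {\it never}
attained, see \cite[Sec.~1]{N}, so minimization gives nothing. Bhakta and Sandeep \cite{BS}
studied the Palais--Smale sequences for this equation and the Pohozaev obstruction in star-shaped
domains. To our knowledge, no general solvability condition was known in this situation.

For the unweighted equation ($\sigma=1$) such a condition is provided by the theorem of Bahri and
Coron \cite{BC}: a positive solution exists if $H_d(\Omega;\mathbb Z_2)\ne0$ for some $d\ge1$.
We show that this statement is false for the problem (\ref{D}), and that the role of $\Omega$ is
taken by its {\bf section}
$$\Sigma=\Omega\cap\PP.$$

There are two results. First, {\it if $\Sigma$ has nontrivial integral homology in some positive
degree, then (\ref{D}) is solvable for every $\sigma$} (Theorem \ref{Th1}). No symmetry, curvature
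or smallness assumption is made. Second, {\it if $\Sigma$ is a nonempty union of balls, up to
diffeomorphism, then a diffeomorphism of $\R^n$ preserving $\PP$ takes $\Omega$ to a domain
where (\ref{D}) has no solution for all small $\sigma$} (Theorem \ref{Th2}). Here the topology of
$\Omega$ is arbitrary, and solutions of every energy are excluded. For $k\le3$ the two theorems
give a necessary and sufficient condition for the topology of the pair $(\Omega,\PP)$ to force
solvability.\medskip

The existence proof follows the scheme of \cite{BC}, an induction on the number of bubbles by
means of a cap product. We use maxima of bubbles instead of their sums. This makes asymptotic
expansions unnecessary, which is useful since the extremals of (\ref{MS}) are in general not
explicit. The nonexistence proof combines a localized Pohozaev inequality with the blow-up method
of Gidas and Spruck \cite{GS}, applied as $q\to2$. For {\it supercritical} unweighted equations,
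nonexistence in some noncontractible domains was found by Passaseo \cite{Pa}.

Let us point out what remains open. For $k\ge4$ a component of $\Sigma$ can be acyclic without being
a ball, and such sections may be covered by neither theorem. Also, we do not treat the
$p$-Laplacian. Sections \ref{test} and \ref{cap} do not use the linearity of the operator, but
for $p\ne2$ we lack the uniqueness statement of Proposition \ref{entire}; see \cite{LM} for
cylindrically symmetric solutions with $s=1$.\medskip

Section \ref{limit} deals with the limit problems. In Section \ref{main} we state the theorems
and prove the existence result, postponing the energy estimates to Section \ref{test} and a
homological identity to Section \ref{cap}. The nonexistence result is proved in Section
\ref{nonex}.\medskip

We use the following notation:
$$D(u)=\int|\nabla u|^2\,dx,\qquad M(u)=\int\frac{u_+^q}{|y|^s}\,dx,\qquad\theta=\frac2q.$$
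Thus $D(u)\ge S\,M(u)^\theta$. Functions are extended by zero outside their domains. Both $D$ and
$M$ are invariant under translations along $\PP$ and under the dilations
$u\mapsto\lambda^{\frac{n-2}2}u(\lambda\,\cdot)$. By $\lambda_1(B)$ we denote the first eigenvalue
of the Dirichlet Laplacian in $B$. The letters $C$ and $c$ stand for positive constants.

\section{The limit problems and the loss of compactness}\label{limit}

We begin with known facts on the whole space.

\begin{prop}\label{entire}
Let $k\ge2$. The problem (\ref{D}) in $\Omega=\R^n$ has exactly one solution $U$, up to dilations
and translations along $\PP$. It is an extremal in (\ref{MS}), so that
$D(U)=M(U)=\mu:=S^{\frac1{1-\theta}}$. Moreover,
\begin{equation}\label{decay}
c\,(1+|x|)^{2-n}\le U(x)\le C\,(1+|x|)^{2-n}.
\end{equation}
\end{prop}

The existence of an extremal is proved in \cite{BT}, the cylindrical symmetry of all solutions in
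\cite{FMS}, and the uniqueness in \cite{MSa}, by reduction to the hyperbolic space of dimension
$k+1$. For (\ref{decay}) see \cite{FMS} and \cite{Du}.\medskip

Solutions of (\ref{D}) may have unbounded gradient at $\PP$. Therefore we need a Pohozaev
inequality which requires no regularity there. Let $G$ be a convex domain with exterior normal
$\nu$. We consider two cases:

a) $G$ is a half-space, $X\in\PP$ is a constant vector with $X\cdot\nu>0$, and $v_h(x)=v(x+hX)$;

b) $G$ is bounded, $a\in G\cap\PP$, $X=x-a$, and $v_h(x)=e^{\frac{n-2}2h}\,v(a+e^h(x-a))$.

\noindent In both cases, for $v\in\W(G)$ the limit $\dot v=\lim_{h\to0}\frac{v_h-v}h$ exists in
$L_2(\R^n)$.

\begin{prop}\label{poh}
Let $v\in\W(G)$ be a nonnegative weak solution of $-\Delta v=|y|^{-s}v^{q-1}+f$ in $G$, with
$f\in L_2(G)$. Let $\Gamma$ be a compact piece of $\partial G$ near which $\partial G$ is smooth
and $v$ is ${\cal C}^1$ up to the boundary. Then
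\begin{equation}\label{pohin}
\int\limits_\Gamma(X\cdot\nu)\,|\nabla v|^2\,dS\le2\int\limits_G|f\,\dot v|\,dx.
\end{equation}
\end{prop}

\pro For small $h>0$ we have $v_h\in\W(G_h)$, where $G_h\subset G$ is the shifted or contracted
domain. Put $w=v_h-v$; then $\|w\|_2\le Ch$. We use $D(v_h)=D(v)$, then the equation, then
$M(v_h)=M(v)$ and the Taylor formula:
\begin{multline*}
D(w)=-2\int\nabla v\cdot\nabla w\,dx
=2\int\Big(\frac{v_h^q-v^q}q-v^{q-1}w\Big)\frac{dx}{|y|^s}-2\int fw\,dx\le\\
\le(q-1)\int(P+P_h)\,w^2\,dx+2\int|fw|\,dx.
\end{multline*}
Here $P=|y|^{-s}v^{q-2}$ and $P_h=|y|^{-s}v_h^{q-2}$. For any $L>0$, the H\"older inequality and
(\ref{MS}) give
$$\int Pw^2\,dx\le2L\|w\|_2^2+\frac1S\Bigg(\int\limits_{\{P>L\}}\frac{v^q}{|y|^s}\,dx\Bigg)^{1-\theta}D(w).$$
After a change of variables, the same bound holds for $P_h$ if $e^{2h}\le2$. Taking $L$ large, we
obtain for every $\eps>0$
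$$(1-\eps)D(w)\le2\int|fw|\,dx+C(\eps)h^2.$$
On the other hand,
$$D(w)\ge\int\limits_{G\setminus G_h}|\nabla v|^2\,dx\ge
h\int\limits_\Gamma(X\cdot\nu)\,|\nabla v|^2\,dS+o(h).$$
It remains to divide by $h$ and let first $h\to0$, then $\eps\to0$.\hfill$\square$\medskip

{\bf Corollary} (cf. \cite{EL}). The problem (\ref{D}) has no solution in a half-space whose
boundary is transversal to $\PP$.\medskip

\pro Transversality provides a vector $X$ as in the case a). Away from $\PP$ the equation is
subcritical, so a solution is ${\cal C}^2$ there up to the boundary. Now (\ref{pohin}) with $f=0$
contradicts the Hopf lemma.\hfill$\square$\medskip

The next statement is a version of Struwe's compactness theorem \cite{St}; cf. \cite{BS}. We put
$I=\frac12D-\frac1qM$.

\begin{prop}\label{PS}
Let $k\ge2$, and let $\Omega$ be an admissible domain in which (\ref{D}) has no solution. Let a
sequence $v_j$ be bounded in $\W(\Omega)$, and let $I'(v_j)\to0$. Then, along a subsequence,
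$$|y|^{-s}(v_j)_+^q\,dx\rightharpoondown\mu\sum_{i=1}^N\delta_{a_i}$$
in the sense of measures on $\overline\Omega$, with some $N\ge0$ and some points
$a_i\in\overline\Sigma$, not necessarily distinct.
\end{prop}

\pro Any weak limit $v$ of $v_j$ solves $-\Delta v=|y|^{-s}v_+^{q-1}$. By the maximum principle it
is either positive or zero. Hence $v_j\rightharpoondown0$. If $M(v_j)\to0$, we take $N=0$. So we
may assume $M(v_j)\ge c$.

As in \cite[Sec.~1]{N}, we tile $\R^n\setminus\PP$ by the cells $2^l(Q_0+\mathfrak k)$,
$l\in\mathbb Z$, $\mathfrak k\in\mathbb Z^k$, where $Q_0=\{1<|y|<2\}\times\,]0,1[^k$. Fix
$\sigma_1\in\,]0,\sigma[$, and let $q_1\in\,]2,q[$ be the corresponding exponent. By the embedding
theorem and scaling, in every cell $Q$
$$\||y|^{\sigma-1}v\|_{q,Q}\le C\big(\|\nabla v\|_{2,Q}+\||y|^{\sigma_1-1}v\|_{q_1,Q}\big).$$
We raise this to the power $q_1$, sum over the cells, and use (\ref{MS}) for $\sigma_1$. This gives
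$$M(v)\le C\,D(v)^{q_1/2}\cdot\sup_Q\||y|^{\sigma-1}v\|_{q,Q}^{q-q_1}.$$
Since $W^1_2(Q_0)$ is compactly embedded into $L_q(Q_0)$, there are $\lambda_j>0$ and $b_j\in\PP$
such that the cells $b_j+\lambda_jQ_0$ meet $\Omega$ and, along a subsequence,
$$\widetilde v_j:=\lambda_j^{\frac{n-2}2}v_j(b_j+\lambda_j\,\cdot)\to V\ne0
\qquad\mbox{weakly in $\W(\R^n)$ and a.e.}$$
The sequences $\lambda_j$ and $b_j$ are bounded, and $v_j\rightharpoondown0$ forces
$\lambda_j\to0$. Thus we may assume $b_j\to a_1\in\overline\Omega\cap\PP=\overline\Sigma$.

If ${\rm dist}(b_j,\partial\Omega)/\lambda_j$ were bounded along a subsequence, then $V$ would
solve (\ref{D}) in a half-space with boundary parallel to the tangent plane of $\partial\Omega$ at
$a_1$. This is excluded by the Corollary. Hence the rescaled domains exhaust $\R^n$, the function
$V$ solves (\ref{D}) in $\R^n$, and $M(V)=\mu$.

We cut $V$ off at the distance $\frac1{2\lambda_j}{\rm dist}(b_j,\partial\Omega)\to\infty$, which
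changes it by $o(1)$ in $\W(\R^n)$. Scaling back, we obtain $V_j\in\W(\Omega)$ with
$|y|^{-s}V_j^q\,dx\rightharpoondown\mu\delta_{a_1}$. By the Brezis--Lieb lemma \cite{BL} and its
version for the derivative (see \cite[Ch.~8]{W}),
$$(\widetilde v_j)_+^q-(\widetilde v_j-V)_+^q\to V^q\ \ \mbox{in}\ L_1,\qquad
(\widetilde v_j)_+^{q-1}-(\widetilde v_j-V)_+^{q-1}\to V^{q-1}\ \ \mbox{in}\ L_{\frac q{q-1}},$$
both spaces being taken with the weight $|y|^{-s}$. Therefore $I'(v_j-V_j)\to0$, and the measures
generated by $v_j$ and by $v_j-V_j$ differ in the limit by $\mu\delta_{a_1}$. We repeat the
argument for $v_j-V_j$. Each step removes the mass $\mu$, so the process stops.\hfill$\square$

\section{Solvability in a bounded domain}\label{main}

We say that two domains are {\bf equivalent} if one is taken to the other by a diffeomorphism of
$\R^n$ which maps $\PP$ onto itself.

\begin{theorem}\label{Th1}
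Let $\Omega$ be admissible, and let $H_j(\Sigma;\mathbb Z)\ne0$ for some $j\ge1$. Then the problem
(\ref{D}) has a solution for every $0<\sigma<1$.
\end{theorem}

\begin{theorem}\label{Th2}
Let $\Omega$ be admissible, let $\Sigma\ne\emptyset$, and let every component of
$\overline\Sigma$ be diffeomorphic to a closed ball. Then there are an equivalent domain
$\Omega'$ and $\sigma_0>0$ such that for $0<\sigma<\sigma_0$ the problem (\ref{D}) in $\Omega'$
has no solution.
\end{theorem}

{\bf Corollary}. Let $k\le3$, and let $\Omega$ be admissible. The problem (\ref{D}) is solvable for
all $0<\sigma<1$ in all domains equivalent to $\Omega$ if and only if $\Sigma$ is empty or has a
noncontractible component.\medskip

\pro If $\Sigma=\emptyset$, then $\overline\Omega\cap\PP=\emptyset$, and a minimizer exists by
compactness. Further, for $k\le3$ the closure of a smooth bounded domain in $\R^k$ with trivial
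homology in positive degrees is diffeomorphic to a closed ball. (For $k=3$ its boundary is a sphere
by duality, and Alexander's theorem applies.) So for $\Sigma\ne\emptyset$ Theorem \ref{Th1} applies
if some component is noncontractible, and Theorem \ref{Th2} applies otherwise.\hfill$\square$

\begin{rem}
The topology of $\Omega$ alone decides nothing. Let $k\ge2$, and let $\Omega$ be a thin smooth
neighborhood of the cap $\{|x|=1,\ y_1\ge-\frac12,\ y_2=\dots=y_m=0\}$. Then $\Omega$ is
contractible while $\Sigma$ is homotopy equivalent to $\mathbb S^{k-1}$, so (\ref{D}) is solvable
in all equivalent domains. On the other hand, Theorem \ref{Th2} applies to a spherical shell in
$\R^3$ centered on the line $\PP$, although for $\sigma=1$ every equivalent domain carries a
solution by \cite{BC}.
\end{rem}

{\sc Proof of Theorem \ref{Th1}}.~ The assumption implies $k\ge2$. Suppose that there is no
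solution.\medskip

{\bf 1}. {\it The functional.} On the set ${\cal O}=\{u\in\W(\Omega):M(u)>0\}$ we define
$$J(u)=\frac{D(u)}{M(u)^\theta}+\ln^2M(u),\qquad \mm(u)=\frac{|y|^{-s}u_+^q\,dx}{M(u)}.$$
Then $J\in{\cal C}^1({\cal O})$ and $J\ge S$. The sets $\{J\le c\}$ are closed, bounded and
separated from $\partial{\cal O}$, so the usual deformation lemmas apply to $J$.

We equip measures on $\overline\Omega$ with the norm dual to the Lipschitz norm. On probability
measures it metrizes the weak convergence. Put
$$c_N=S\,N^{1-\theta},\qquad
{\cal S}_N=\Big\{\frac1N\sum_{i=1}^N\delta_{a_i}:\ a_i\in\overline\Sigma\Big\}.$$
Let $J(u_j)\to c$ and $J'(u_j)\to0$. Since $J'(u)u=2q\ln M(u)$, we have $M(u_j)\to1$. It follows
that $v_j=c^{\frac1{q-2}}u_j$ satisfies $I'(v_j)\to0$ and $M(v_j)\to c^{\frac1{1-\theta}}$. By
Proposition \ref{PS},
\begin{equation}\label{levels}
c=c_N\quad\mbox{for some}\ N\ge1,\qquad\mbox{and}\qquad{\rm dist}(\mm(u_j),{\cal S}_N)\to0.
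\end{equation}

{\bf 2}. {\it The parameter spaces.} There are a finite field $\mathbb F$ and $d\ge1$ such that
$H_d(\Sigma;\mathbb F)\ne0$ and either $\mathbb F=\mathbb Z_2$ or $d$ is odd. Indeed, if the
finitely generated group $H_j(\Sigma;\mathbb Z)$ is infinite or has even order, we take
$\mathbb Z_2$ and $d=j$. Otherwise it has $\ell$-torsion for an odd prime $\ell$, and the homology
over $\mathbb Z_\ell$ is nontrivial in both degrees $j$ and $j+1$. From now on the coefficients
are in $\mathbb F$.

The inclusion $\Sigma\subset\overline\Sigma$ is a homotopy equivalence. We choose a simplicial
cycle $\zeta=\sum\zeta_\tau\tau$ in $\Sigma$ and a class $\omega\in H^d(\overline\Sigma)$ with
$\langle\omega,\zeta\rangle=1$. Let $Z\subset\Sigma$ be the union of the $d$-simplices $\tau$ of
this cycle.

Denote by $X_N$ the space of unordered $N$-tuples $\xi=\{(a_i,t_i)\}$ of points of the cone
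$(Z\times[0,1])/(Z\times\{0\})$ such that $\max t_i=1$. The tuples containing the vertex form a
copy of $X_{N-1}$; we set $X_0=\emptyset$. On $X_N^\circ=X_N\setminus X_{N-1}$ we have the map
$$\Pi:X_N^\circ\to{\cal S}_N,\qquad\Pi(\xi)=\frac1N\sum\delta_{a_i}.$$
We represent $\omega$ by a map $\psi$ from $\overline\Sigma$ to the Eilenberg--MacLane space
$K(\mathbb F,d)$, realized as a topological abelian group. The map
$\frac1N\sum\delta_{a_i}\mapsto\sum\psi(a_i)$ defines a class $\omega_N\in H^d({\cal S}_N)$.

The group $H_*(X_N,X_{N-1})$ is the Borel--Moore homology of $X_N^\circ$, so $H^*(X_N^\circ)$ acts
on it by the cap product. In Section \ref{cap} we construct classes
$[X_N]\in H_{N(d+1)-1}(X_N,X_{N-1})$ such that $[X_1]=\zeta$ and
\begin{equation}\label{capf}
\partial\big(\Pi^*\omega_N\frown[X_N]\big)=\pm[X_{N-1}],\qquad N\ge2,
\end{equation}
where $\partial$ is the boundary operator of the triple $(X_N,X_{N-1},X_{N-2})$.\medskip

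{\bf 3}. {\it The test functions.} Put $\rho=\frac12{\rm dist}(Z,\partial\Omega)$ and
$l_\eps=\sup_{|x|\ge\rho/\eps}U$. For $a\in Z$ and small $\eps$, let
$\phi_{\eps,a}\in\W(\Omega)$ be the multiple of $\big(U(\frac{x-a}\eps)-l_\eps\big)_+$ normalized by
$M(\phi_{\eps,a})=1$. We define
$$f_\eps(\xi)=\frac{u}{M(u)^{1/q}},\qquad\mbox{where}\quad u=\max_i\,t_i\phi_{\eps,a_i}.$$
The maps $f_\eps:X_N\to{\cal O}$ are continuous and agree with the inclusions
$X_{N-1}\subset X_N$. In Section \ref{test} we prove three properties. First,
\begin{equation}\label{E1}
J\circ f_\eps\le c_N+CN\eps^{n-2}\quad\mbox{on}\ \ X_N.
\end{equation}
Second, if $N$ is fixed, $\eps\to0$, and $\xi\in X_N$ varies so that $J(f_\eps(\xi))\ge c_N-o(1)$, then
\begin{equation}\label{E2}
t_i\to1\quad\mbox{for all}\ i,\qquad\|\mm(f_\eps(\xi))-\Pi(\xi)\|\to0.
\end{equation}
Third, there is $N_0$ such that for all small $\eps$
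\begin{equation}\label{E3}
J\circ f_\eps<c_{N_0}\quad\mbox{on}\ \ X_{N_0}.
\end{equation}

{\bf 4}. {\it The deformations.} All the following choices are made for $1\le N\le N_0$
simultaneously. The space ${\cal S}_N$ is a symmetric power of a compact polyhedron, hence an
absolute neighborhood retract. So for some $\varrho>0$ its $\varrho$-neighborhood in the space of
probability measures retracts onto it. Composing $\mm$ with this retraction, we obtain a map
$$\pi:{\cal V}_N\to{\cal S}_N,\qquad
{\cal V}_N=\{u\in{\cal O}:\ {\rm dist}(\mm(u),{\cal S}_N)<\varrho\}.$$
Choose $\delta>0$ so that a displacement of norm at most $2\delta$ from a point of
$\{J\le c_{N_0+1}\}$ stays in $\cal O$ and changes $\mm$ by less than $\varrho/2$. By
(\ref{levels}), $\|J'(u)\|$ is bounded away from zero if $J(u)$ is close to $c_N$ and $u$ lies within
$2\delta$ of ${\cal O}\setminus{\cal V}_N$.

For a small $\gamma\in\,]0,c_{N+1}-c_N[$ we put
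$${\cal A}_N=\{J<c_N\},\qquad{\cal B}_N=\{J<c_N+\gamma\},\qquad{\cal W}_N={\cal V}_N\cap{\cal B}_N.$$
The quantitative deformation lemma \cite[Lemma 2.3]{W} gives a map $\eta$, depending on $N$, which
is joined to the identity by a homotopy not increasing $J$, moves points by at most $\delta$, and
satisfies
$$\eta({\cal B}_N)\subset{\cal A}_N\cup{\cal W}_N.$$
Further, by (\ref{levels}) there are no Palais--Smale sequences at levels in $]c_{N-1},c_N[$. So the
inclusion ${\cal B}_{N-1}\subset\{J<b\}$ is a homotopy equivalence for $c_{N-1}+\gamma\le b<c_N$.
Since singular chains have compact supports,
\begin{equation}\label{iso}
H_*({\cal B}_{N-1},{\cal A}_{N-1})\to H_*({\cal A}_N,{\cal A}_{N-1})\quad\mbox{is an isomorphism},\qquad N\ge2.
\end{equation}

We fix $\gamma$, and then $\eps$, so small that $f=f_\eps$ satisfies (\ref{E3}), that
$f(X_N)\subset{\cal B}_N$, and that the set $T_N=\{\xi\in X_N:J(f(\xi))>c_N-\gamma\}$ satisfies
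$$T_N\subset X_N^\circ,\qquad\|\mm\circ f-\Pi\|<\varrho/2\quad\mbox{on}\ \ T_N.$$
This is possible by (\ref{E1}) and (\ref{E2}). Put $g=\eta\circ f$. On $T_N$ we have
$\|\mm\circ g-\Pi\|<\varrho$. Hence $g(T_N)\subset{\cal W}_N$. Retracting the segments that join
$\mm(g(\xi))$ to $\Pi(\xi)$, we see that
\begin{equation}\label{hom}
\pi\circ g\quad\mbox{is homotopic to}\quad\Pi\quad\mbox{on}\ \ T_N.
\end{equation}

{\bf 5}. {\it The induction.} Put $\alpha_N=f_*[X_N]\in H_*({\cal B}_N,{\cal A}_N)$. We claim that
\begin{equation}\label{step}
\alpha_N=0\qquad\Longrightarrow\qquad
f_*\big(\Pi^*\omega_N\frown[X_N]\big)=0\quad\mbox{in}\ \ H_*({\cal B}_N,{\cal A}_N).
\end{equation}
Indeed, let $L_N=\{\xi\in X_N:J(f(\xi))<c_N\}\supset X_{N-1}$. The open sets $L_N$ and $T_N$ cover
$X_N$, and $g$ maps them into the open sets ${\cal A}_N$ and ${\cal W}_N$ respectively. By excision,
$$H_*(X_N,L_N)\cong H_*(T_N,T_N\cap L_N),\quad
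H_*({\cal A}_N\cup{\cal W}_N,{\cal A}_N)\cong H_*({\cal W}_N,{\cal W}_N\cap{\cal A}_N).$$
Thus $\Pi^*\omega_N$ acts on the first group, and $\pi^*\omega_N$ acts on the second one. By
(\ref{hom}) and the naturality of the cap product, in the second group we have
$$g_*\big(\Pi^*\omega_N\frown[X_N]\big)=\pi^*\omega_N\frown g_*[X_N]
=\pi^*\omega_N\frown\eta_*\alpha_N=0.$$
Since $g$ and $f$ are homotopic as maps into the pair $({\cal B}_N,{\cal A}_N)$, (\ref{step})
follows.

Let $N\ge2$ and $\alpha_N=0$. We apply to (\ref{step}) the boundary operator of the triple
$({\cal B}_N,{\cal A}_N,{\cal A}_{N-1})$. By (\ref{capf}) and (\ref{iso}) we obtain
$\alpha_{N-1}=0$. Now $\alpha_{N_0}=0$ by (\ref{E3}), and therefore $\alpha_1=0$.

Since ${\cal A}_1=\emptyset$, (\ref{step}) then gives $f_*(\omega\frown\zeta)=0$ in
$H_0({\cal B}_1)$. But the augmentation of this class equals $\langle\omega,\zeta\rangle=1$, a
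contradiction.\hfill$\square$

\section{Estimate of the test functions and derivation of (\ref{E1})--(\ref{E3})}\label{test}

\begin{enumerate}
\item By (\ref{decay}), $l_\eps\le C\eps^{n-2}$. The integral $\int|y|^{-s}U^{q-1}dx$ converges,
since $s<m$ and $(n-2)(q-1)+s=n+2-s>n$. The truncation does not increase $D$, and
$(U-l_\eps)_+^q\ge U^q-q\,l_\eps U^{q-1}$. Hence
\begin{equation}\label{loss}
D(\phi_{\eps,a})\le S\,(1+C_1\eps^{n-2}).
\end{equation}
Next, let $a,b\in Z$, $|a-b|\le r$ and $\eps\le r\le r_0$, where $r_0$ is small. By (\ref{decay}),
both $\phi_{\eps,a}$ and $\phi_{\eps,b}$ exceed $c\,\eps^{\frac{n-2}2}r^{2-n}$ in the ball $B_r(a)$.
Since $n-s=\frac{q(n-2)}2$, this gives
\begin{equation}\label{gain}
M\big(\min\{\phi_{\eps,a},\phi_{\eps,b}\}\big)^\theta\ge C_2\,(\eps/r)^{n-2}.
\end{equation}
The constants $C_1$ and $C_2$ do not depend on $\eps$, $r$, $a$, $b$.

\item Let $\xi\in X_N$ be numbered so that $1=t_1\ge t_2\ge\dots\ge t_N$. We put
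$u_i=t_i\phi_{\eps,a_i}$, $u=\max u_i$, $w_1=0$, and $w_i=\min\{u_i,\max_{j<i}u_j\}$ for $i\ge2$.
Further, let
$$\beta_i=M(w_i),\qquad\nu_i=t_i^q-\beta_i\in[0,1],\qquad
g_i=\nu_i^\theta+\beta_i^\theta-(\nu_i+\beta_i)^\theta\ge0.$$
Replacing two functions by their maximum and minimum preserves the sum of their $q$-th powers and
the sum of their Dirichlet integrals. Therefore
\begin{equation}\label{lattice}
u^q=\sum(u_i^q-w_i^q),\qquad D(u)=\sum\big(D(u_i)-D(w_i)\big).
\end{equation}
In particular, $M(u)=\sum\nu_i\ge\nu_1=1$. We have $t_i^2=(\nu_i+\beta_i)^\theta$, and
$D(w_i)\ge S\beta_i^\theta$ by (\ref{MS}). Together with (\ref{loss}) this yields
\begin{equation}\label{key}
J(f_\eps(\xi))\le S\cdot\frac{\sum\nu_i^\theta-\sum g_i+C_1N\eps^{n-2}}{\big(\sum\nu_i\big)^\theta}.
\end{equation}

\item By the H\"older inequality, $\sum\nu_i^\theta\le N^{1-\theta}(\sum\nu_i)^\theta$, and
(\ref{E1}) follows. Equality in the H\"older inequality holds only if all $\nu_i$ are equal to
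$\nu_1=1$. So, if $\eps\to0$ and $J(f_\eps(\xi))\ge c_N-o(1)$, then
\begin{equation}\label{bal}
\nu_i\to1,\qquad\mbox{whence}\qquad t_i\to1,\quad\beta_i\to0.
\end{equation}
Since $\|\mm(\phi_{\eps,a})-\delta_a\|\to0$ uniformly in $a$, the first relation in (\ref{lattice})
gives (\ref{E2}).

\item Fix $r\le r_0$ such that $C_2r^{2-n}\ge4C_1$. Split $Z$ into finitely many, say $L$, sets of
diameter at most $r$, and put $N_0=2L$.

Suppose that (\ref{E3}) fails along a sequence $\eps\to0$. Then (\ref{bal}) holds, and
$$g_i\ge\beta_i^\theta-\theta\nu_i^{\theta-1}\beta_i=(1+o(1))\beta_i^\theta.$$
For at least $L$ indices $i$ there is $j<i$ with $|a_i-a_j|\le r$. For these indices
$w_i\ge t_i\min\{\phi_{\eps,a_i},\phi_{\eps,a_j}\}$. Hence, by (\ref{gain}),
$$\sum g_i\ge(4+o(1))\,C_1L\,\eps^{n-2}>C_1N_0\,\eps^{n-2}.$$
Now (\ref{key}) gives $J(f_\eps(\xi))<c_{N_0}$. This contradiction proves (\ref{E3}).
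\end{enumerate}

\section{Construction of the cycles and derivation of (\ref{capf})}\label{cap}

The space $X_N$ is the quotient of the $N$-fold join $Z*\dots*Z$ by the symmetric group. It is a
compact polyhedron of dimension $N(d+1)-1$, and $X_{N-1}$ is a subpolyhedron. We recall that a
relative homology class of top dimension in a polyhedron is determined by its multiplicities at
generic points.

\begin{enumerate}
\item A transposition multiplies the cycle $\zeta*\dots*\zeta$ by $(-1)^{d+1}$. By our choice of
$\mathbb F$ and $d$, this cycle is invariant under all permutations. Over $X_N^\circ$ the action is
free outside the set where $(a_i,t_i)=(a_j,t_j)$ for some $i\ne j$. That set has codimension
$d+1\ge2$.

Take an invariant triangulation, and in each orbit of top-dimensional simplices take one simplex
with its coefficient. The image of this chain in $X_N$ is a cycle modulo $X_{N-1}$, because the
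quotient map is a local homeomorphism at interior points of all faces of codimension one lying over
$X_N^\circ$. We denote its class by $[X_N]$. At a generic point with $a_i\in\tau_i$ it has the
multiplicity $\prod\zeta_{\tau_i}$ with respect to the orientation of the join.

\item On $Z$ we have $\omega=\sum\omega^\tau\tau^*$, where $\tau^*$ is the cochain dual to the
simplex $\tau$, and $\sum\omega^\tau\zeta_\tau=1$. The class $\Pi^*\omega_N$ depends only on
$\omega|_Z$, and the dependence is additive. Thus $\Pi^*\omega_N=\sum\omega^\tau e_\tau$, where
$e_\tau$ is represented by $\sum_i\psi_\tau(a_i)$, and $\psi_\tau:Z\to K(\mathbb F,d)$ represents
$\tau^*$. The map $\psi_\tau$ can be taken to vanish outside an arbitrarily small ball around the
barycenter $b_\tau$ of $\tau$.

Let $F_\tau$ be the set of $\xi\in X_N^\circ$ such that $a_i=b_\tau$ for some $i$. Its complement
deformation retracts onto the set of tuples avoiding the interior of $\tau$, where
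$\sum\psi_\tau(a_i)\equiv0$. So $e_\tau$ comes from a class in
$H^d(X_N^\circ,X_N^\circ\setminus F_\tau)$. Near a generic point of $F_\tau$ only one term of the
sum is nonzero, and this class is the Thom class of $F_\tau$.

Consequently, $e_\tau\frown[X_N]$ is represented by a top-dimensional Borel--Moore cycle of
$F_\tau$. At a generic point with $a_N=b_\tau$ its multiplicity is
$\pm\zeta_\tau\prod_{i<N}\zeta_{\tau_i}$, with a sign depending only on $N$ and $d$.

\item Let $N\ge2$. Near a generic point of $X_{N-1}$ the set $F_\tau\cup X_{N-1}$ is a manifold with
boundary $X_{N-1}$; the normal coordinate is the weight $t_N\ge0$ of the point $b_\tau$. Comparing
the multiplicities, we obtain
$$\partial\big(e_\tau\frown[X_N]\big)=\pm\zeta_\tau\,[X_{N-1}],$$
with the same sign for all $\tau$. We multiply this by $\omega^\tau$ and sum over $\tau$. This
gives (\ref{capf}) and completes the proof of Theorem \ref{Th1}.
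\end{enumerate}

\section{Domains without solutions}\label{nonex}

Here we prove Theorem \ref{Th2}. We deform $\Omega$ into a union of convex chambers, one for each
component of $\Sigma$, and a very thin remainder which carries all the topology.

By transversality, the slices $\{z:(y;z)\in\Omega\}$ with small $|y|$ form a smooth family of sets
isotopic to $\Sigma$. We apply the isotopy extension theorem and the disc theorem
\cite[Ch.~8]{H}, and then a dilation in $y$. Passing in this way to an equivalent domain, we may
assume that
$$\Omega\cap\{|y|\le3\}=\{|y|\le3\}\times\bigcup_iB_1(a_i),$$
where the union is finite and the balls $B_2(a_i)\subset\R^k$ are disjoint.

Let $\Theta_h$, $0<h\le1$, be a smooth family of diffeomorphisms of $\R^k$ which map each
$B_1(a_i)$ onto $B_h(a_i)$ and equal the identity outside $\bigcup B_2(a_i)$. For small
$\varkappa,\delta>0$ we choose smooth functions $h$ and $\lambda$ with values in $]0,1]$ such that
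$$\begin{array}{ll}
h(r)=\varkappa(1-r^2)\ \ \mbox{for}\ r\le1-\delta,\qquad&h(r)\le2\varkappa\delta\ \ \mbox{for}\ r\ge1-\delta;\\
\lambda(r)=1\ \ \mbox{for}\ r\le2,&\lambda(r)=\varkappa\delta\ \ \mbox{for}\ r\ge3.
\end{array}$$
Let $\Omega_\delta$ be the image of $\Omega$ under the diffeomorphism
$(y;z)\mapsto\big(y;\lambda(|y|)\,\Theta_{h(|y|)}(z)\big)$. For $|y|\le1-\delta$ it coincides with
the union of the disjoint convex domains
$$G_i=\{|z-a_i|<\varkappa(1-|y|^2)\}.$$
For $\delta\le t\le\frac12$, every slice of $\Omega_\delta$ with $|y|\ge1-t$ has $k$-dimensional
measure at most $C(\varkappa t)^k$, where $C$ depends only on $\Omega$. So we can fix $\varkappa$,
independently of $\delta$, such that
\begin{equation}\label{thin}
|\Omega_\delta\cap B_{t/2}(x)|\le\tfrac14\,|B_{t/2}(x)|\qquad\mbox{for}\quad
\delta\le t\le\tfrac12,\quad|y|\ge1-\tfrac t2.
\end{equation}

We use the following form of the Harnack inequality. Let $v>0$ solve $-\Delta v=Pv$ with bounded
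$P$ in a domain, and let $v$ vanish on a smooth open part of the boundary. Then the maximum of $v$
over a compact subset of the union of the domain and this part is at most $C$ times its minimum over a given
interior ball. The constant depends only on the geometry and on $\sup|P|$. This follows from the
interior Harnack inequality and the Carleson estimate \cite{CFMS}; locally, the potential is
removed by dividing by a positive solution.

\begin{prop}\label{pot}
There is a constant $C_0$, independent of $\delta$, with the following property. For every small
$\delta$ there is $\sigma_0(\delta)>0$ such that for $\sigma<\sigma_0(\delta)$ any solution of
(\ref{D}) in $\Omega_\delta$ satisfies
$$P:=|y|^{-s}u^{q-2}\le C_0\qquad\mbox{for}\quad|y|\ge\tfrac12.$$
\end{prop}

\pro Fix a ball $B^*\Subset G_1\cap\{\frac12<|y|<\frac34\}$ and put $C_0=5\lambda_1(B^*)$. Let
$\delta<\frac14$ be fixed. It suffices to prove the estimate, for large $j$, along any sequence of
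solutions $u_j$ with $\sigma_j\to0$, that is, with $q_j\to2$. Away from $\PP$ these solutions are
${\cal C}^2$ up to the boundary.

First we show that $P_j$ are uniformly bounded for $|y|\ge\frac14$. Otherwise, along a subsequence,
the maximum of $(|y|-\frac18)^2P_j$ over $\{|y|\ge\frac18\}$ tends to infinity. Let it be attained
at $x^j=(y^j;z^j)$, and let $r_j=P_j(x^j)^{-1/2}\to0$. Then $P_j\le4P_j(x^j)$ in the ball with
center $x^j$ and radius $\frac12(|y^j|-\frac18)$, and the ratio of this radius to $r_j$ tends to
infinity. On bounded sets, the functions $v_j=u_j(x^j+r_j\,\cdot)/u_j(x^j)$ satisfy
$$-\Delta v_j=\widetilde P_jv_j,\qquad\widetilde P_j=(1+o(1))\,v_j^{q_j-2}\le4,\qquad v_j(0)=1.$$
Along a subsequence, their domains converge smoothly to $\R^n$ or to a half-space. In the limit
domain we take an interior ball $B$ with $\lambda_1(B)<\frac12$. By the Harnack inequality,
$v_j\ge c$ in $B$. Since $q_j\to2$, it follows that $\widetilde P_j>\frac12>\lambda_1(B)$ in $B$ for
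large $j$. This is impossible for a positive solution.

The set $\Omega_\delta\cap\{|y|>\frac14\}$ is homeomorphic to $\Omega\setminus\PP$, which is
connected because $m\ge2$. Since the potentials are bounded there, the Harnack inequality gives
$$\max_{|y|\ge1/2}u_j\le C\,\min_{\overline{B^*}}u_j,$$
with $C$ depending on $\delta$ but not on $j$. Next, the positivity of $u_j$ implies
$\min_{\overline{B^*}}P_j\le\lambda_1(B^*)$, and $|y|^{-s_j}\ge1$ in $B^*$. Therefore, for
$|y|\ge\frac12$ and large $j$,
$$P_j\le4\,C^{q_j-2}\lambda_1(B^*)\le C_0.\eqno\square$$

{\sc Proof of Theorem \ref{Th2}}.~ Fix $t_0\le\frac14$ such that $C_0t_0^2\le\frac14$. Let
$\delta<t_0/16$ and $\sigma<\sigma_0(\delta)$, and suppose that $u$ solves (\ref{D}) in
$\Omega_\delta$. The constants below do not depend on $\delta$, $\sigma$ and $u$. We put
$$A(t)=\max_{|y|\ge1-t}u,\qquad A=A(t_0)>0.$$

The function $u$, extended by zero, satisfies $\Delta u\ge-C_0u$ in the sense of distributions for
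$|y|>\frac12$. Let $\delta\le t\le t_0$ and $|y|\ge1-\frac t2$. The mean value inequality in
$B_{t/2}(x)$ and (\ref{thin}) give $u(x)\le(\frac14+C_0t^2)A(t)$. Hence
\begin{equation}\label{half}
A(t/2)\le\tfrac12A(t),\qquad\mbox{and so}\qquad A(t)\le\frac{2t}{t_0}\,A,\qquad\delta\le t\le t_0.
\end{equation}

In particular, the value $A$ is attained at a point with $1-t_0\le|y|\le1-\frac{t_0}2$. This point
lies in one of the chambers $G_i$. The domain $G_i\cap\{\frac12<|y|<1-\frac{t_0}4\}$ does not depend
on $\delta$, and $0\le P\le C_0$ in it. By the Harnack inequality, $u\ge cA$ on a fixed interior
ball. Since $u$ is superharmonic, the Hopf lemma gives
\begin{equation}\label{hopf}
|\nabla u|\ge cA\qquad\mbox{on}\quad\Gamma=\partial G_i\cap\{1-t_0\le|y|\le1-\tfrac{t_0}2\}.
\end{equation}

Let $\chi(|y|)$ be a standard cut-off function, equal to $1$ for $|y|\le1-3\delta$ and to $0$ for
$|y|\ge1-2\delta$. The function $v=\chi u|_{G_i}$ belongs to $\W(G_i)$ and solves
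$-\Delta v=|y|^{-s}v^{q-1}+f$, where
$$f=-2\nabla\chi\cdot\nabla u-u\,\Delta\chi+(\chi-\chi^{q-1})Pu.$$
The support of $f$ lies in the set $E=\overline G_i\cap\{1-3\delta\le|y|\le1-2\delta\}$, and
$|E|\le C\delta^{k+1}$.

For $1-4\delta\le|y|\le1-\delta$ we have $u\le CA\delta$ by (\ref{half}). After the dilation by
$\delta^{-1}$, this part of $\partial G_i$ is smooth uniformly in $\delta$. So the gradient estimate
up to the boundary gives $|\nabla u|\le CA$ on $E$. Thus $|f|\le CA/\delta$ and $|\dot v|\le CA$ on
$E$.

We apply Proposition \ref{poh}, case b), with $a=(0;a_i)$. Since $X\cdot\nu\ge c$ on $\Gamma$,
(\ref{pohin}) and (\ref{hopf}) yield
$$cA^2\le CA^2\delta^k.$$
For a sufficiently small $\delta$ this is a contradiction. The statement follows with
$\Omega'=\Omega_\delta$ and $\sigma_0=\sigma_0(\delta)$.\hfill$\square$

\end{document}
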